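# Quantization of Poisson groups with reductive double

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ and $H$ be dual Poisson algebraic groups whose double is reductive, with rational invariant form. We construct dually paired Hopf algebras over $\mathbb Z[q,q^{-1}]$ which specialize to the coordinate rings of $G$ and $H$ over $\mathbb Z$. Their dual integer forms specialize to the hyperalgebras of $H$ and $G$, and all four algebras have quantum Frobenius morphisms at every root of 1. This extends Gavarini's quantization of the Sklyanin–Drinfel'd pair to all Belavin–Drinfel'd triples, and to pairs in which neither group is reductive or solvable.

## Introduction

Let $(D,G,H)$ be an algebraic Manin triple, so that $G$ and $H$ are dual Poisson groups with double $D$. In the basic example $G$ is semisimple and carries the Sklyanin–Drinfel'd bracket, possibly modified by a Cartan parameter. Then $D=G\times G$ and $H$ is solvable. The quantum function algebra of $G$ has an integer form $\mathfrak F[G]$ which specializes to the coordinate ring of $G$. Gavarini [Ga1] studied a second form $\mathcal F[G]$, made of the functions that are integer-valued on the De Concini–Procesi algebra [DP]. His main theorem says that $\mathcal F[G]$ specializes to $U(\mathfrak h)$ at $q=1$, and maps onto $U(\mathfrak h)$ at suitable odd roots of 1 ([Ga1], Theorems 7.3 and 7.10).

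This picture has since been developed for affine algebras [Ga2], over $\mathbb Z$ in type A [GR], for more general multiparameters [GG], and at even roots of 1 [LTV]. The brackets there are still the standard ones up to a Cartan term. Etingof and Kazhdan [EK] quantize every Poisson group, but formally. The global quantum duality principle [Ga3] produces a deformation of $U(\mathfrak h)$ from any quantization of $G$, but it works at one prime at a time and does not relate $q=1$ to the other roots of 1.

For the Belavin–Drinfel'd brackets [BD], explicit twists were found by Hodges [Ho] in the disjoint case and by Etingof, Schedler and Schiffmann [ESS] in general. Under restrictions on the type and the order, Etingof–Nikshych [EN] and Negron [Ne1] carried them over to small quantum groups, and Negron related the two legs of the twisted $R$-matrix to parabolic subalgebras. For $\mathfrak{sl}_N$ with a distinguished Cartan parameter, Wang and Zang [WZ] describe the Hopf algebra generated by the twisted $L$-operators over $\mathbb C(q^{1/d})$, and its skew field of fractions. They also show that the twisted coproduct does not preserve the Drinfel'd–Jimbo algebra. So the starting point of [Ga1] is not available for these brackets.

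We treat **every algebraic Manin triple with $D$ reductive and rational form**. After rescaling the form, we construct Hopf algebras $\mathfrak F[G]$ and $\mathfrak F[H]$, free over $\mathbb Z[q,q^{-1}]$, with a nondegenerate Hopf pairing. Let $\mathcal F[G]$ be the set of elements of $\mathfrak F[G]\otimes\mathbb Q(q)$ that are integer-valued on $\mathfrak F[H]$. We prove the following, and the same with $G$ and $H$ exchanged.

1. Inverting one element turns $\mathfrak F[G]$ and $\mathcal F[G]$ into explicit algebras of De Concini–Procesi and of Lusztig type. Moreover $\mathcal F[G]$ is a Hopf algebra, with no completion, whose integral dual is $\mathfrak F[H]$ (Theorems 4.2 and 4.5).
2. At $q=1$, $\mathfrak F[G]$ becomes the Poisson Hopf algebra $\mathbb Z[G]$, and $\mathcal F[G]$ becomes the hyperalgebra of $H$ over $\mathbb Z$, with its co-Poisson structure (Theorems 5.2 and 5.3).
3. At every root of 1 there are mutually adjoint quantum Frobenius morphisms (Theorem 5.5).
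4. If the order $\ell$ of $\varepsilon$ is prime to an explicit integer, they are a surjection $\mathcal F_\varepsilon[G]\to U(\mathfrak h)$ and a central embedding $\mathbb C[H]\to\mathfrak F_\varepsilon[H]$, over which $\mathfrak F_\varepsilon[H]$ is projective of rank $\ell^{\dim H}$ (Theorem 5.6).

At the remaining roots of 1 the classical algebras are replaced by quasi-classical ones, as in Lusztig's theory, and we prove no rank formula. Triangular brackets on a semisimple group are not covered, since their doubles are not reductive.

The proof has three steps. First, we twist the quantum function algebra of $D$, rather than that of $G$, by the method of [ESS]. This generalizes the description of a quantum double as a twisted square [RS]. Second, we factor the twisted $R$-matrix into two triangular pieces, which computes the $L$-operator map of [FRT] over $\mathbb Z[q,q^{-1}]$. Third, we show that restriction of quantum functions from $D$ to the big cell of $G$ commutes with every base change. All the specialization results follow from the last two steps.

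## § 1 The classical objects

**1.1 Algebraic Manin triples.** Let $D\neq1$ be a connected complex reductive group, with a nondegenerate invariant symmetric form $\langle\ ,\ \rangle$ on $\mathfrak d$. We assume the form is *rational*: it takes rational values on the cocharacters of a maximal torus. Let $G,H$ be closed connected subgroups whose Lie algebras are isotropic and complementary. We give $G$ and $H$ the Poisson structures whose cobrackets are dual to the brackets of $\mathfrak h$ and $\mathfrak g$.

Diagonalizing the form on the centre over $\mathbb Q$, we get an orthogonal sum of ideals $\mathfrak d=\mathfrak d_1\oplus\mathfrak d_2$. The form is positive on the rational Cartan subalgebra of $\mathfrak d_1$ and negative on that of $\mathfrak d_2$. Changing its sign on $\mathfrak d_2$ gives a form $(\ ,\ )$.

Let $X$ be the character lattice and $V=X\otimes\mathbb Q=V_1\oplus V_2$, with projections $p_1,p_2$. We use $(\ ,\ )$ to identify the Cartan subalgebra $\mathfrak t$ with $V\otimes\mathbb C$. The cocharacter lattice becomes $Y=\{\mu\in V\mid(\mu,X)\subseteq\mathbb Z\}$. Let $\Pi=\Pi_1\sqcup\Pi_2$ be the simple roots, $\mathfrak b_a^\pm\subseteq\mathfrak d_a$ the Borel subalgebras, and $N_a^\pm$ the maximal unipotent subgroups. For $a\in\{1,2\}$ put $\bar a=3-a$.

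**1.2 Normal form.** Call *datum* a pair $(T,\Gamma)$ in which $T$ is an isometry of $V$ that exchanges $V_1$ and $V_2$ and has no nonzero fixed vector, and $\Gamma\subseteq\Pi$ satisfies $T\Gamma\subseteq\Pi$.

A datum defines an endomorphism $T_+$ of $\mathfrak b^+$. It equals $T$ on $\mathfrak t$, sends $e_\alpha$ to $e_{T\alpha}$ for $\alpha\in\Gamma$, and kills the other $e_\alpha$. Likewise $T_-$ acts on $\mathfrak b^-$ by $T^{-1}$ on $\mathfrak t$, sends $f_{T\alpha}$ to $f_\alpha$ for $\alpha\in\Gamma$, and kills the other generators. High powers of $T_\pm$ kill all root vectors, since the sum of a $T$-orbit contained in $\Gamma$ would be a fixed vector.

Up to conjugacy, our Manin triples are exactly those given by a datum through
$$\mathfrak g=(1+T_+)\mathfrak b_1^++(1+T_-)\mathfrak b_2^-,\qquad \mathfrak h=(1+T_+)\mathfrak b_2^++(1+T_-)\mathfrak b_1^-.\tag{1.1}$$

This is a rewriting of Delorme's theorem ([De], Proposition 8 and Théorème 5), which says the following. After conjugation, $\mathfrak g$ is the sum of three pieces: the nilradical of a parabolic containing $\mathfrak b_1^+\oplus\mathfrak b_2^-$; the graph of an isomorphism between the two halves of its semisimple Levi factor, given on Chevalley generators by a partial isometry from $\Pi_1$ to $\Pi_2$; and a Lagrangian subspace of the centre of the Levi. The same holds for $\mathfrak h$ with the opposite Borel, and $\mathfrak g\cap\mathfrak h\cap\mathfrak t=0$. Conversely, such choices give a Manin triple when the two partial isometries form no cycle.

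In our case $\mathfrak g\cap\mathfrak t$ and $\mathfrak h\cap\mathfrak t$ are rational Lagrangian subspaces, because $G$ and $H$ are algebraic. Hence they are graphs of isometries $V_1\to V_2$ and $V_2\to V_1$, and $T$ is the sum of these. Transversality means that $T$ has no nonzero fixed vector.

**1.3 Lattices.** Put
$$P=T(1-T)^{-1},\qquad C=(1-T^2)^{-1},\qquad B=2(P+p_1).$$
From $T^*=T^{-1}$ and $p_aT=Tp_{\bar a}$ we get
$$P+p_a=(1+T)Cp_a(1+T),\qquad C^*=-T^2C,\qquad B=(P+p_1)-(P+p_2)^*.\tag{1.2}$$

Call an operator $Q$ *integral* if $(\lambda,Q\mu)\in\mathbb Z$ for all $\lambda,\mu\in p_1X+p_2X$. **We multiply the form on $V$ by a positive integer so that $T$ and $(1-T)^{-1}$ are integral.** This rescales the Poisson brackets, and amounts to adjoining a root of $q$.

Then $1=(1-T)^{-1}+(1-T^*)^{-1}$ is integral, and $d_\alpha=(\alpha,\alpha)/2=(\alpha,(1-T)^{-1}\alpha)$ is an integer. The operators $C$ and $TC$ are integral, being the block diagonal and antidiagonal parts of $(1-T)^{-1}$. Hence so are $P$, $B$ and $T^jC$ for $-1\le j\le3$. All exponents of $q$ in the integer forms below come from these operators.

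Set $V_G=(1+T)V_1$, $Y_G=Y\cap V_G$ and $X_G=X/(X\cap V_G^\perp)$, and write $\bar\lambda$ for the class of $\lambda$ in $X_G$. Define $V_H=(1+T)V_2$, $Y_H$ and $X_H$ similarly. By (1.2), $B^*$ has kernel $V_G^\perp$ and image $V_H$. So it identifies $X_G$ with a sublattice $B^*X$ of finite index in $Y_H$.

**1.4 Remarks.** (a) Let $D=G\times G$, let $T|_{V_1}$ be the identification of the two factors, and let $\Gamma\supseteq\Pi_1$. Then $G$ is the diagonal. If $\Gamma=\Pi_1$ we get the pairs of [Ga1], up to isogeny. In general, $T$ on $\Gamma\cap\Pi_2$ is a Belavin–Drinfel'd triple. For simple $G$ we obtain every Belavin–Drinfel'd bracket with rational Cartan part, and so every triple occurs.

(b) If $D$ is semisimple and the Manin triple of Lie algebras is indecomposable, rationality holds automatically up to a scalar. Indeed, $\mathfrak g$ and $\mathfrak h$ are defined over $\mathbb Q$ in Delorme's normal form, and hence so is the space of invariant forms for which both are isotropic. Any such form is $\langle c\,\cdot,\cdot\rangle$, where $c$ is scalar on simple ideals and preserves $\mathfrak g$ and $\mathfrak h$. The eigenspaces of $c$ split the triple, so this space of forms is a line.

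## § 2 The quantum group of $D$ and its twist

**2.1 Notations.** Let $A=\mathbb Z[q,q^{-1}]$, $\mathbb K=\mathbb Q(q)$ and $q_\alpha=q^{d_\alpha}$. Let $U$ be the quantum group over $\mathbb K$ of the root datum of $D$ [Lu1], with generators $E_\alpha,F_\alpha,K_\mu$ ($\alpha\in\Pi$, $\mu\in Y$). We use the coproduct
$$\Delta E_\alpha=E_\alpha\otimes K_\alpha+1\otimes E_\alpha,\qquad \Delta F_\alpha=F_\alpha\otimes1+K_{-\alpha}\otimes F_\alpha .$$
We view elements of $\mathbb K[Y]$ as functions on $X$, by $K_\mu(\lambda)=q^{(\mu,\lambda)}$.

Let $\mathfrak U^\pm\subseteq U^\pm$ be the $A$-forms generated by divided powers. Let $\mathcal U^\pm\subseteq\mathfrak U^\pm$ be the $A$-forms generated by the rescaled root vectors $(q_\gamma-q_\gamma^{-1})E_\gamma$ and $(q_\gamma-q_\gamma^{-1})F_\gamma$. All four have PBW bases. A subscript $a$ denotes the part belonging to $\Pi_a$, and ${}^\vee$ denotes the graded $A$-dual.

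Let $\mathcal O$ be Lusztig's quantized coordinate ring [Lu2]. It consists of the matrix coefficients of finite-dimensional $U$-modules with weights in $X$ that take values in $A$ on all $y1_\lambda x$. Here $y\in\mathfrak U^-$, $x\in\mathfrak U^+$, and $1_\lambda$ is a weight projector. It is a Hopf algebra, free over $A$, which separates the points of $U$, and $\mathcal O/(q-1)=\mathbb Z[D]$. We call $u\in U$ *integer-valued* if $f(u)\in A$ for all $f\in\mathcal O$. Such elements form a subalgebra.

We shall often use the following remark.

$(\ast)$ *Let $s(n)=\sum_ic_iq^{a_in}$ with $c_i\in\mathbb K$ and $a_i\in\mathbb Z$. If $s(n)$ lies in an $A$-submodule of $\mathbb K$ for all large $n$, then it does so for all $n\in\mathbb Z$.*

Indeed, $s$ satisfies the linear recurrence with characteristic polynomial $\prod_i(z-q^{a_i})$, whose constant term is a unit of $A$.

**2.2 $R$-matrices.** We prove identities between $R$-matrices in the $\hbar$-adic algebra $U_\hbar=U_{\hbar,1}\widehat\otimes U_{\hbar,2}$, where $q=e^\hbar$, and then evaluate them on $\mathcal O$. For an operator $Q$ on $V$, let $q^Q$ act on vectors of weights $(\lambda,\mu)$ by $q^{(\lambda,Q\mu)}$. The standard $R$-matrix is $R=R^{(1)}R^{(2)}$, with commuting factors $R^{(a)}=q^{p_a}\Theta^{(a)}$, where $\Theta^{(a)}$ is the quasi-$R$-matrix. It satisfies
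$$R\Delta=\Delta^{op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12}.$$

Consider a series $\Xi=\sum\Xi_{\beta\gamma}$, indexed by pairs $\beta,\gamma\in\mathbb N\Pi_a$ of equal height, with $\Xi_{00}=1$ and
$$\Xi_{\beta\gamma}\in(\mathfrak U^+_\beta\otimes\mathcal U^-_{-\gamma})\cap(\mathcal U^+_\beta\otimes\mathfrak U^-_{-\gamma}).\tag{2.1}$$
We call it *perfect* if contraction with it gives isomorphisms $(\mathfrak U_a^+)^\vee\to\mathcal U_a^-$ and $(\mathfrak U_a^-)^\vee\to\mathcal U_a^+$. The standard duality between PBW bases says that $\Theta^{(a)}$ and its inverse are perfect (cf. [DP] and [Ga1], §§2.4–2.6).

**2.3 The twist.** The formulas of §1.2 define Hopf endomorphisms $T_\pm$ of the Borel subalgebras $U_\hbar^{\ge}$ and $U_\hbar^{\le}$. They are adjoint for the Drinfel'd pairing, as one checks on generators. Hence $(T_+\otimes1)R^{(a)}=(1\otimes T_-)R^{(\bar a)}$. Put $R^{[k]}=(T_+^k\otimes1)R$ and
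$$J=R^{[1]}R^{[2]}\cdots R^{[n]}\,q^{T^nP}\qquad(n\gg0).$$
Since $R^{[k]}=q^{T^k}$ for large $k$, this does not depend on $n$, and
$$J=(T_+\otimes1)(RJ)=(1\otimes T_-)(RJ).\tag{2.2}$$

The next result is that of [ESS], with a different extension of $T$ to the Cartan subalgebra. We repeat their argument in our setting.

**Proposition 2.4.** *One has $(\Delta\otimes1)(J)\,J_{12}=(1\otimes\Delta)(J)\,J_{23}$.*

*Proof.* On $U_\hbar^{\ge}\widehat\otimes U_\hbar\widehat\otimes U_\hbar^{\le}$ consider the operators
$$L_1z=(T_+\otimes1\otimes1)(R_{13}R_{12}z),\qquad L_3z=(1\otimes1\otimes T_-)(R_{13}R_{23}z).$$
They commute, by the Yang–Baxter equation with $T_+\otimes1\otimes T_-$ applied to it.

Let $\varpi_i$ project the $i$-th factor onto its Cartan part. High powers of $T_\pm$ factor through these projections. So a fixed point of $L_i$ is determined by its image under $\varpi_i$, and a common fixed point by its image under $\varpi_1\varpi_3$.

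By (2.2), $z=(1\otimes\Delta)(J)J_{23}$ is fixed by $L_1$, and therefore so is $L_3z$. Since $R_{23}$ commutes with $q^P_{12}q^P_{13}$ and $T+TP=P$,
$$\varpi_1L_3z=q^T_{13}\,q^P_{12}\,q^{TP}_{13}\,J_{23}=\varpi_1z .$$
Thus $L_3z=z$. Symmetrically, $(\Delta\otimes1)(J)J_{12}$ is fixed by both operators. Both elements have image $q^P_{12}q^P_{13}q^P_{23}$ under $\varpi_1\varpi_3$, so they are equal. $\square$

**2.5 The twisted $R$-matrix.** The element $(R^{(2)}_{21})^{-1}R^{(1)}$ is also an $R$-matrix for $U_\hbar$. Therefore
$$\mathbf R=(R^{(2)}J)_{21}^{-1}\,(R^{(1)}J)\tag{2.3}$$
is an $R$-matrix for the coproduct $\Delta^J=J^{-1}\Delta(\cdot)J$. Exchanging the indices $a=1,2$ replaces $\mathbf R$ by $\mathbf R_{21}^{-1}$.

For $x\in U_{\hbar,a}^{\ge}$ and $y\in U_{\hbar,a}^{\le}$ define
$$\iota_+(x)=x_{(1)}T_+(x_{(2)}),\qquad\iota_-(y)=T_-(y_{(1)})\,y_{(2)}.$$
For each $a$ these are algebra morphisms, because $U_{\hbar,1}$ and $U_{\hbar,2}$ commute. They quantize the maps $1+T_\pm$ of (1.1), and they send $\mathfrak U_a^\pm$ to integer-valued elements of $U$. For $x\in U_a^+$ of weight $\beta$ and $y\in U_a^-$ of weight $-\gamma$ we also put
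$$\jmath_+(x)=\iota_+(xK_{T^2C\beta}),\qquad\jmath_-(y)=\iota_-(yK_{C\gamma}).$$

**Proposition 2.6.** *There are perfect series $\Xi_a$ and $\Xi_a'$ such that*
$$R^{(a)}J=q^{P+p_a}\,(\jmath_+\otimes\jmath_-)(\Xi_a),\qquad(R^{(a)}J)^{-1}=(\jmath_+\otimes\jmath_-)(\Xi'_a)\,q^{-P-p_a}.$$
*Consequently*
$$\mathbf R=\big((\jmath_+\otimes\jmath_-)\Xi_2'\big)_{21}\cdot q^B\cdot(\jmath_+\otimes\jmath_-)\Xi_1.\tag{2.4}$$

*Proof.* Write $R^{a,k}=(T_+^k\otimes1)R^{(a)}$. We have $(\Delta\otimes\Delta)R=R_{14}R_{24}R_{13}R_{23}$, and $\iota_+$ commutes with $T_+$. Hence
$$(\iota_+\otimes\iota_-)R^{a,2k}=R^{a,2k}\,R^{[2k+1]}\,R^{\bar a,2k+2}.$$
For large $m$ put $Z_a=R^{a,0}R^{a,2}\cdots R^{a,2m-2}\,q^{T^{2m}Cp_a}$. Multiplying the previous identities and using (1.2), we find
$$(\iota_+\otimes\iota_-)Z_a=R^{(a)}R^{[1]}\cdots R^{[2m-1]}\,q^{T^{2m}(p_{\bar a}+P+p_a)}=R^{(a)}J.\tag{2.5}$$

Now move all Cartan factors of $Z_a$ to the left. This gives
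$$Z_a=q^{Cp_a}\prod_{k\ge0}q^{-Q_k}\big((T_+^{2k}\otimes1)\Theta^{(a)}\big)q^{Q_k},\qquad Q_k=T^{2k+2}Cp_a .$$
A term $x\otimes y$ of $(T_+^{2k}\otimes1)\Theta^{(a)}$ has weights $(\beta,-\gamma)$ with $\beta=T^{2k}\gamma$. Since $C^*=-T^2C$,
$$q^{-Q_k}(x\otimes y)\,q^{Q_k}=q^{(\gamma,T^2C\gamma)}\,xK_{T^2C\beta}\otimes yK_{C\gamma}.$$
Products of such terms have the same shape, up to integer powers of $q$. So
$$Z_a=q^{Cp_a}\sum_{\beta,\gamma}\Xi_{\beta\gamma}\,(K_{T^2C\beta}\otimes K_{C\gamma}).$$
The maps $T_\pm$ preserve $\mathfrak U^\pm$, and by adjointness they preserve $\mathcal U^\pm$. Thus $\Xi_a=\sum\Xi_{\beta\gamma}$ satisfies (2.1).

Write $\gamma\preceq\beta$ if $\beta-\gamma\in(T-1)\mathbb N\Gamma$. This is a partial order because $T-1$ is injective, and comparable weights have equal height. Every nonconstant term of a factor with $k>0$ has $\gamma\prec\beta$. Hence $\Xi_{\beta\gamma}=0$ unless $\gamma\preceq\beta$, and $\Xi_{\beta\beta}$ is a power of $q$ times $\Theta^{(a)}_\beta$. In each height, contraction with $\Xi_a$ is therefore block triangular with invertible diagonal blocks. So $\Xi_a$ is perfect.

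The same computation for the inverse product gives $\Xi_a'$. Finally, (2.4) follows from (2.3) and (1.2). $\square$

In particular $J^{\pm1}$ and $\mathbf R^{\pm1}$ are $A$-valued bilinear forms on $\mathcal O$. We write $\mathcal O^J$ for the cocycle twist of $\mathcal O$. It is a Hopf algebra over $A$ with the same coalgebra, and its product is dual to $\Delta^J$.

## § 3 The algebras $\mathbf U(\mathfrak g)$ and $\mathbf U(\mathfrak h)$

**3.1 Generators and relations.** For $\alpha\in\Pi_1$ and $\beta\in\Pi_2$ set
$$\mathbf E_\alpha=\iota_+(E_\alpha)=E_\alpha K_{T\alpha}+T_+(E_\alpha),\qquad\mathbf F_\beta=\iota_-(F_\beta)=T_-(F_\beta)+K_{-T^{-1}\beta}F_\beta .$$
Let $\mathbf U(\mathfrak g)\subseteq U$ be the subalgebra generated by these elements and by the $K_\mu$ with $\mu\in Y_G$. The $\mathbf E_\alpha$ satisfy the quantum Serre relations, and so do the $\mathbf F_\beta$. For $\mu\in Y_G$, direct computation gives
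$$K_\mu\mathbf E_\alpha=q^{(\mu,\alpha)}\mathbf E_\alpha K_\mu,\qquad K_\mu\mathbf F_\beta=q^{-(\mu,\beta)}\mathbf F_\beta K_\mu,$$
$$[\mathbf E_\alpha,\mathbf F_\beta]=\begin{cases}\dfrac{K_{\alpha+\beta}-K_{-\alpha-\beta}}{q_\alpha-q_\alpha^{-1}}&\text{if }\alpha\in\Gamma\text{ and }\beta=T\alpha,\\[2mm]0&\text{otherwise.}\end{cases}\tag{3.1}$$
Exchanging the indices 1 and 2 defines $\mathbf U(\mathfrak h)$, and everything in this section applies to it too.

**3.2 Extremal modules.** Let $\nu\in X$ be antidominant on $\Pi_1$ and dominant on $\Pi_2$, and put $n_\alpha=|(\nu,\alpha^\vee)|$. The simple $U$-module with extremal vector $m_\nu$ of weight $\nu$ is
$$\Big(U_2^-\Big/\sum_{\beta\in\Pi_2}U_2^-F_\beta^{n_\beta+1}\Big)\otimes\Big(U_1^+\Big/\sum_{\alpha\in\Pi_1}U_1^+E_\alpha^{n_\alpha+1}\Big).$$
Its Weyl lattice $M(\nu)=\mathfrak U_2^-\mathfrak U_1^+m_\nu$ is free over $A$, and its matrix coefficients lie in $\mathcal O$. Let $I(\nu)$ be the left ideal of $\mathbf U(\mathfrak g)$ generated by the $\mathbf E_\alpha^{n_\alpha+1}$ and the $\mathbf F_\beta^{n_\beta+1}$.

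Fix $\nu_0\in X$ and $c>0$ such that $(\nu_0,\alpha)=-c$ on $\Pi_1$ and $(\nu_0,\alpha)=c$ on $\Pi_2$. After multiplying $\nu_0$ by a positive integer, we may assume that $\chi=p_1(1+T^{-1})\nu_0$ lies in $X$. For $v\in V_1$ we have $(\chi,v+Tv)=(\chi,v)=(\nu_0,v+Tv)$. Hence
$$\bar\chi=\bar\nu_0,\qquad\chi\perp\Sigma:=(\Gamma\cap\Pi_1)\cup\Pi_2.\tag{3.2}$$

The following lemma adapts the argument of [Lu1], §23.3.

**Lemma 3.3.**

*(a) The two maps $\mathfrak U_2^-\otimes\mathfrak U_1^+\to M(\nu)$ sending $y\otimes x$ to $\iota_-(y)\iota_+(x)m_\nu$ and to $\iota_+(x)\iota_-(y)m_\nu$ are onto. They are split injective on the part of total height at most $\min_\alpha n_\alpha$.*

*(b) Through $\iota_\pm$, multiplication identifies both $U_2^-\otimes\mathbb K[Y_G]\otimes U_1^+$ and $U_1^+\otimes\mathbb K[Y_G]\otimes U_2^-$ with $\mathbf U(\mathfrak g)$. In particular §3.1 gives a presentation of $\mathbf U(\mathfrak g)$.*

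*(c) The annihilator of $m_\nu$ in $\mathbf U(\mathfrak g)$ is generated by $I(\nu)$ and the elements $K_\mu-q^{(\mu,\nu)}$.*

*Proof.* The vector $m_\nu$ is killed by $F_\alpha$ for $\alpha\in\Pi_1$ and by $E_\beta$ for $\beta\in\Pi_2$. So for homogeneous $x,y$, the vectors $\iota_+(x)m_\nu$ and $\iota_-(y)m_\nu$ equal $xm_\nu$ and $ym_\nu$ up to powers of $q$. Each vector in (a) then equals a power of $q$ times $yx\,m_\nu$, plus terms of $M(\nu)$ of smaller total height. This proves (a).

In (b), surjectivity follows from the relations. Suppose $\sum\iota_-(y_k)\iota_+(x_i)t_{ki}=0$, for homogeneous bases $y_k,x_i$ and elements $t_{ki}\in\mathbb K[Y_G]$. By (a), $t_{ki}(\lambda+n\nu_0)=0$ for every $\lambda\in X$ and all large $n$. So $t_{ki}=0$ by $(\ast)$. The other order is treated in the same way.

The elements listed in (c) kill $m_\nu$, so the quotient $W$ of $\mathbf U(\mathfrak g)$ by the left ideal they generate maps onto $M(\nu)\otimes\mathbb K$. Filter $W$ by the number of factors $\mathbf E$ and $\mathbf F$. By (3.1), $\operatorname{gr}W$ is a cyclic $U_2^-\otimes U_1^+$-module, whose generator is killed by the $E_\alpha^{n_\alpha+1}$ and the $F_\beta^{n_\beta+1}$. Hence $\dim W\le\operatorname{rank}M(\nu)$, which proves (c). $\square$

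**3.4 Functions on the big cell.** Put
$$\mathcal C=(\mathfrak U_2^-)^\vee\otimes A[X_G]\otimes(\mathfrak U_1^+)^\vee .$$
We regard it as a module of linear forms on $\mathbf U(\mathfrak g)$, by
$$(\phi_-\otimes e^{\bar\lambda}\otimes\phi_+)\big(\iota_-(y)K_\mu\iota_+(x)\big)=\phi_-(y)\,q^{(\mu,\lambda)}\,\phi_+(x).$$
It is the direct sum of the submodules $\mathcal C^{\bar\lambda}$ defined by $\phi(uK_\mu)=q^{(\mu,\lambda)}\phi(u)$.

Restriction to $\mathbf U(\mathfrak g)$ is a map $\rho:\mathcal O\to\mathcal C$. Indeed, the coefficient of $e^\zeta$ in $\rho(f)$ is the finitely supported $A$-valued form
$$y\otimes x\longmapsto f\big(\iota_-(y)\,1_\zeta\,\iota_+(x)\big),\qquad\text{where }1_\zeta=\sum_{\bar\lambda=\zeta}1_\lambda.\tag{3.3}$$
We define $\mathfrak F[G]=\rho(\mathcal O)$.

**Proposition 3.5.**

*(a) The module $\mathfrak F[G]$ is a directed union of direct summands of $\mathcal C$, and is free over $A$. In particular $\mathfrak F[G]\otimes A'\to\mathcal C\otimes A'$ is injective for every $A$-algebra $A'$.*

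*(b) Fix $h\ge0$. If $\lambda\in X$ is sufficiently dominant, then $\mathfrak F[G]$ contains $\phi_-\otimes e^{\bar\lambda}\otimes\epsilon$ and $\epsilon\otimes e^{\bar\lambda}\otimes\phi_+$ for all $\phi_\pm$ of height at most $h$.*

*Proof.* (a) Let $U_\Sigma$ be the parabolic Hopf subalgebra generated by $U^+$, $\mathbb K[Y]$ and the $F_\alpha$ with $\alpha\in\Sigma$. It contains $\mathbf U(\mathfrak g)$. Every weight in $X\cap\Sigma^\perp$ defines a character of $U_\Sigma$, and this character is the restriction of an element of $\mathcal O$. For dominant weights take the highest matrix coefficient, and for the others use products and the antipode.

By (3.2) this applies to $\pm\chi$. The automorphism $\tau=(\chi\otimes1)\Delta$ of $U_\Sigma$ fixes the $E$'s and $F$'s and multiplies $K_\mu$ by $q^{(\mu,\chi)}$. It therefore fixes $\mathbf E_\alpha$ and multiplies $\mathbf F_\beta$ by $q^{-(T^{-1}\beta,\chi)}$. So it preserves every $I(\nu)$.

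The map $\sigma(\phi)=\phi\circ\tau$ is an automorphism of $\mathcal C$ which sends $\mathcal C^{\bar\lambda}$ onto $\mathcal C^{\bar\lambda+\bar\nu_0}$. Both $\sigma$ and $\sigma^{-1}$ preserve $\mathfrak F[G]$, since they are induced by multiplications in the untwisted algebra $\mathcal O$.

Fix $\lambda\in X$. For large $n$ put $\nu=\lambda+n\nu_0$, and let $\mathcal C(\lambda,n)$ be the set of forms in $\mathcal C^{\bar\lambda}$ that vanish on $I(\nu)$. These submodules increase with $n$. By Lemma 3.3,
$$\sigma^n\,\mathcal C(\lambda,n)=\{\,u\mapsto\theta(u\,m_\nu)\mid\theta\in\operatorname{Hom}_A(M(\nu),A)\,\}.$$
The right side lies in $\mathfrak F[G]$. It is a direct summand of $\mathcal C^{\bar\nu}$, because $\mathfrak U_2^-\otimes\mathfrak U_1^+\to M(\nu)$ is a split surjection. Hence $\mathcal C(\lambda,n)$ is a direct summand of $\mathcal C^{\bar\lambda}$ contained in $\mathfrak F[G]$.

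Conversely, $\mathcal O$ is spanned by weight vectors for the right action, and each of its elements vanishes on $I(\lambda+n\nu_0)$ for large $n$. So $\mathfrak F[G]=\bigoplus_{\bar\lambda}\bigcup_n\mathcal C(\lambda,n)$. An increasing chain of direct summands of a free module has projective union. Finally, a projective $A$-module which is not finitely generated is free [Ba].

(b) For $\lambda$ sufficiently dominant, $\mathfrak U^-$ maps isomorphically onto the Weyl lattice of highest weight $\lambda$ in heights at most $h$. So for every $\phi\in(\mathfrak U^-)^\vee$ of such height, the form $yK_\mu x\mapsto\phi(y)q^{(\mu,\lambda)}\epsilon(x)$ on $U$ belongs to $\mathcal O$.

Take $\phi$ homogeneous and supported on $\mathfrak U_2^-$. For $y\in U_2^-$ of weight $-\gamma$, the only term of $\iota_-(y)$ with weight in $\mathbb Z\Pi_2$ is $K_{-T^{-1}\gamma}\,y$. Hence the form restricts to a power of $q$ times $\phi\otimes e^{\bar\lambda}\otimes\epsilon$.

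The anti-automorphism of $U$ which exchanges $E_\alpha$ with $F_\alpha$ and fixes $K_\mu$ preserves $\mathcal O$. It gives the forms $yK_\mu x\mapsto\epsilon(y)q^{(\mu,\lambda)}\phi(x)$, and these yield the second family in the same way. $\square$

## § 4 Quantum function algebras and their integer forms

**4.1 The embedding $\xi$.** Inside $\mathbf U(\mathfrak h)$ consider the $A$-module
$$\mathcal H=\jmath_+(\mathcal U_2^+)\cdot A[B^*X]\cdot\jmath_-(\mathcal U_1^-).$$
By Lemma 3.3(b) it is the tensor product of its three factors, so it has a PBW basis.

For $f\in\mathcal O$ put $\xi(f)=(f\otimes1)\mathbf R$. By (2.4) this is a finite sum. The map $\xi$ is multiplicative on $\mathcal O^J$, because $(\Delta^J\otimes1)\mathbf R=\mathbf R_{13}\mathbf R_{23}$.

Fix a strictly dominant $\lambda_0\in X$. Let $\psi=\epsilon\otimes e^{\bar\lambda_0}\otimes\epsilon\in\mathfrak F[G]$ be the restriction of the corresponding highest matrix coefficient. The next theorem generalizes [DL], Theorem 4.6, and [Ga1], Theorem 6.11.

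**Theorem 4.2.** *The module $\mathfrak F[G]$ is a quotient Hopf algebra of $\mathcal O^J$, and $\mathcal H$ is a subalgebra of $\mathbf U(\mathfrak h)$. The map $\xi$ induces an algebra embedding $\mathfrak F[G]\to\mathcal H$ which stays injective after any base change. The powers of $\psi$ form an Ore set, and*
$$\xi:\mathfrak F[G][\psi^{-1}]\xrightarrow{\ \cong\ }\mathcal H .$$

*Proof.* By (2.4) and (3.3), $\xi=\Phi\circ\rho$, where for homogeneous $\phi_\pm$
$$\Phi(\phi_-\otimes e^{\bar\lambda}\otimes\phi_+)=q^{m}\;\jmath_+\big((1\otimes\phi_-)\Xi_2'\big)\,K_{B^*\lambda}\;\jmath_-\big((\phi_+\otimes1)\Xi_1\big).\tag{4.1}$$
The factor $q^m$ comes from the Cartan factors of $\jmath_\pm$ in the first leg. Its exponent has the form $m=m_0+(\mu,\lambda)$, where $m_0\in\mathbb Z$ and $\mu\in Y_G$ depend only on the weights of $\phi_\pm$.

Since $\Xi_2'$ and $\Xi_1$ are perfect, $\Phi:\mathcal C\to\mathcal H$ is an isomorphism of $A$-modules. So $\ker\rho=\ker\xi$ is the left kernel of the form $\mathbf R$. Over $\mathbb K$, this kernel is a Hopf ideal stable under $S^{\pm1}$. As $\mathfrak F[G]$ is free, the Hopf structure descends to it over $A$. Injectivity after base change is Proposition 3.5(a).

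Put $\Psi=\xi(\psi)=K_{B^*\lambda_0}$, and let $u=\jmath_+(x)K_{B^*\lambda}\jmath_-(y)\in\mathcal H$ with $x,y$ homogeneous. By (4.1) and Proposition 3.5(b), for large $n$ the image of $\xi$ contains $\jmath_+(x)K_{B^*\lambda}\Psi^n$ and $\Psi^n\jmath_-(y)$. Their product equals both $\Psi^{2n}u$ and $u\Psi^{2n}$, up to powers of $q$. Thus
$$\mathcal H=\bigcup_n\Psi^{-n}\xi(\mathcal O)=\bigcup_n\xi(\mathcal O)\Psi^{-n}.$$
Since $\mathcal H$ is stable under multiplication by $\Psi^{\pm1}$ on either side, it is a subalgebra and is the stated localization. $\square$

**4.3 The pairing and the dual forms.** Exchanging the indices 1 and 2, we see that the forms in $\mathcal O$ which vanish on $\mathbf U(\mathfrak h)$ make up the right kernel of $\mathbf R^{-1}$. This is also the right kernel of $\mathbf R$, since $\mathbf R^{-1}=(S\otimes1)\mathbf R$. Let $\mathfrak F[H]$ be the quotient of $\mathcal O^J$ by this kernel, *with the opposite multiplication*. Then
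$$\pi:\mathfrak F[G]\otimes\mathfrak F[H]\to A,\qquad\pi(f,g)=(f\otimes g)\mathbf R=g(\xi(f)),$$
is a nondegenerate Hopf pairing. Exchanging the indices exchanges the two Hopf algebras, up to opposite products and an antipode. So each result below has a counterpart with $G$ and $H$ reversed.

Define
$$\mathcal F[G]=\{\,f\in\mathfrak F[G]\otimes\mathbb K\mid\pi(f,\mathfrak F[H])\subseteq A\,\}.$$
Equivalently, $f\in\mathcal F[G]$ if and only if $\xi(f)$ is integer-valued. Let $\mathfrak H$ be the algebra of integer-valued elements of $\mathcal H\otimes\mathbb K$. Let $\mathfrak T$ be the algebra of those $t\in\mathbb K[B^*X]$ with $t(X)\subseteq A$. Its elements are functions on $X_H$.

**Lemma 4.4.**

*(a) Every $A$-valued function on a finite subset of $X_H$ extends to an element of $\mathfrak T$.*

*(b) Setting $q=1$ maps $\mathfrak T$ onto the ring of integer-valued polynomials on $X_H$.*

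*(c) Let $\varepsilon$ be a root of 1. The functions obtained from $\mathfrak T$ at $q=\varepsilon$ have the same complex span as the products of a polynomial on $X_H$ with a character $\varepsilon^{(\mu,\cdot)}$, $\mu\in B^*X$.*

*Proof.* Let $\mu_i$ be a basis of $Y_H$, so that the $x_i=(\mu_i,\cdot)$ are coordinates on $X_H$. Choose $N>0$ with $NY_H\subseteq B^*X$. For $b\in\mathbb Z$ and $n_i\ge0$, the product of Gaussian binomials
$$\prod_i\binom{x_i+b}{n_i}_{q^N}=\prod_i\prod_{s=1}^{n_i}\frac{q^{N(b-s+1)}K_{N\mu_i}-1}{q^{Ns}-1}$$
lies in $\mathfrak T$. On a box $0\le x_i+b\le n$ the values of these functions form a unitriangular matrix, which gives (a). At $q=1$ they become products of ordinary binomials, and these span the integer-valued polynomials. If $\varepsilon^\ell=1$, then $(K_{\ell N\mu_i}-1)/(q^{\ell N}-1)\in\mathfrak T$ specializes to $x_i$. This proves one inclusion in each of (b) and (c).

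Conversely, let $t=\sum c_\mu(q)K_\mu\in\mathfrak T$. The value of $t(\lambda)$ at $q=\varepsilon$ is the constant term in $z$ of
$$\sum_\mu c_\mu(\varepsilon e^z)\,\varepsilon^{(\mu,\lambda)}\,e^{z(\mu,\lambda)}.$$
As a function of $\lambda$, this has the required form. $\square$

**Theorem 4.5.**

*(a) $\mathcal F[G]$ is a Hopf algebra over $A$. It is flat and spans $\mathfrak F[G]\otimes\mathbb K$.*

*(b) $\xi$ induces an isomorphism $\mathcal F[G][\psi^{-1}]\cong\mathfrak H$, and*
$$\mathfrak H=\jmath_+(\mathfrak U_2^+)\cdot\mathfrak T\cdot\jmath_-(\mathfrak U_1^-).\tag{4.2}$$

*(c) $\mathfrak F[H]=\{\,g\in\mathfrak F[H]\otimes\mathbb K\mid\pi(\mathcal F[G],g)\subseteq A\,\}$.*

*Proof.* (a) Since $\pi$ is a Hopf pairing, $\mathcal F[G]$ is a subalgebra containing $\mathfrak F[G]$, stable under the antipode, on which the counit is $A$-valued.

Let $W$ be a finite-dimensional subcoalgebra of $\mathfrak F[G]\otimes\mathbb K$, and let $L$ be the image of $\mathfrak F[H]$ in $W^*$. Then $L$ is a subalgebra, and it spans $W^*$ by nondegeneracy. It is a finitely generated $A$-module, because it is $A$-valued on a basis of $W$ chosen in $\mathfrak F[G]$.

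Now $W\cap\mathcal F[G]=L^*$, where $L^*=\operatorname{Hom}_A(L,A)$. This module is a second syzygy, so it is projective, as $A$ has global dimension 2. Therefore $(L\otimes L)^*=L^*\otimes L^*$, and the product of $L$ gives $\Delta(L^*)\subseteq L^*\otimes L^*$. Finally, $\mathcal F[G]$ is the directed union of these modules.

(b) If $u\in\mathfrak H$, then $\Psi^nu$ and $u\Psi^n$ are integer-valued, and for large $n$ they lie in $\xi(\mathcal O)\otimes\mathbb K$. This proves the first claim.

In (4.2) the inclusion $\supseteq$ is clear. Conversely, write $u\in\mathfrak H$ as $\sum\jmath_+(x_i)\jmath_-(y_k)t_{ik}$, where $x_i,y_k$ run over homogeneous bases of $\mathfrak U_2^+,\mathfrak U_1^-$ and $t_{ik}\in\mathbb K[B^*X]$. The element $u$ preserves all Weyl lattices. By Lemma 3.3(a) for $\mathfrak h$, we get $t_{ik}(\lambda-n\nu_0)\in A$ for every $\lambda\in X$ and all large $n$. So $t_{ik}\in\mathfrak T$ by $(\ast)$. Moving $t_{ik}$ past $\jmath_-(y_k)$ translates it by a weight, and this preserves $\mathfrak T$.

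(c) Let $g$ be $A$-valued on $\xi(\mathcal F[G])$. Applying $(\ast)$ to $n\mapsto g(\Psi^nu)$, we see that $g$ is $A$-valued on $\mathfrak H$. Expand $g$ in $\mathcal C_H\otimes\mathbb K$, where $\mathcal C_H$ is the analogue of $\mathcal C$ for $\mathfrak h$. Only finitely many $\zeta\in X_H$ occur, and by Lemma 4.4(a) some $t\in\mathfrak T$ isolates any one of them. Evaluating $g$ on the elements $\jmath_-(y)\,t\,\jmath_+(x)\in\mathfrak H$ shows that $g\in\mathcal C_H$. By Proposition 3.5(a), $\mathcal C_H/\mathfrak F[H]$ is torsion-free. Hence $g\in\mathfrak F[H]$. $\square$

## § 5 Specialization at roots of 1

**5.1 The case $q\to1$.** Let $G_{\mathbb Z}$ and $H_{\mathbb Z}$ be the schematic closures of $G$ and $H$ in the split group $D_{\mathbb Z}$. Write $\mathbb Z[G]$ for the coordinate ring of $G_{\mathbb Z}$, and $\operatorname{Dist}(H_{\mathbb Z})$ for the hyperalgebra of $H_{\mathbb Z}$, which is a $\mathbb Z$-form of $U(\mathfrak h)$. Poisson brackets and cobrackets are obtained, over $\mathbb Q$, by dividing commutators and cocommutators by $q-q^{-1}$ and setting $q=1$.

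We record a remark valid for any root $\varepsilon$ of 1. If an integer-valued element vanishes on $\mathcal O$ at $q=\varepsilon$, it stays integer-valued after division by the minimal polynomial of $\varepsilon$. So $\xi$ induces an injection
$$\mathcal F[G]\otimes_A\mathbb Z[\varepsilon]\hookrightarrow\operatorname{Hom}_A(\mathcal O,\mathbb Z[\varepsilon]).\tag{5.1}$$
A power of $\Psi$ becomes 1 on the right side. By Theorem 4.5(b), *the image of (5.1) equals the image of $\mathfrak H$*.

**Theorem 5.2.** *There is an isomorphism of Hopf algebras $\mathfrak F[G]/(q-1)\cong\mathbb Z[G]$, and the induced bracket is that of the Poisson group $G$. The same holds for $H$.*

*Proof.* At $q=1$ the forms $\mathcal U^\pm$ map to zero in $\mathfrak U^\pm$ in positive height. So $J=1$ there, and $\mathcal O^J$ becomes $\mathbb Z[D]$.

Let $S_G$ be the split torus with character lattice $X_G$. Then $\mathcal C/(q-1)$ is the coordinate ring of $N_2^-\times S_G\times N_1^+$ over $\mathbb Z$. By (3.3), $\rho$ becomes the pull-back along
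$$(n_-,s,n_+)\longmapsto T_-(n_-)\,n_-\cdot s\cdot n_+\,T_+(n_+).\tag{5.2}$$
By (1.1), this map has dense image in $G$ over $\mathbb C$. By Proposition 3.5(a), $\mathfrak F[G]/(q-1)$ is the image of the pull-back. Hence it is $\mathbb Z[G]$.

Write $\mathbf R=1+2\hbar r+O(\hbar^2)$. The first-order term of $Z_a$ lies in $\mathfrak b_a^+\otimes\mathfrak b_a^-$. So (2.3), (2.5) and (1.1) give $r\in\mathfrak g\otimes\mathfrak h$. Twisting does not change $r+r_{21}$, which is therefore the Casimir element of $\langle\ ,\ \rangle$. Thus $r$ is the canonical element of the Manin triple.

From $\mathbf R\Delta^J=\Delta^{J,op}\mathbf R$ we get $\{f,g\}(u)=(f\otimes g)([\Delta u,r])$. The cobracket $u\mapsto[\Delta u,r]$ restricts to the cobracket of $\mathfrak g$, and to the negative of that of $\mathfrak h$. The opposite multiplication in $\mathfrak F[H]$ corrects this sign. $\square$

**Theorem 5.3.** *There is an isomorphism of Hopf algebras*
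$$\mathcal F[G]/(q-1)\cong\operatorname{Dist}(H_{\mathbb Z}),$$
*and the induced cobracket is that of $U(\mathfrak h)$. Likewise $\mathcal F[H]/(q-1)\cong\operatorname{Dist}(G_{\mathbb Z})$.*

*Proof.* By Proposition 3.5(b), $\mathbb Z[G][\psi^{-1}]=\mathcal C/(q-1)$. So (5.2) is an open immersion over $\mathbb Z$ whose image contains the unit section. The same holds for $H$. After applying the antipode, this gives
$$\operatorname{Dist}(H_{\mathbb Z})=\iota_+(\operatorname{Dist}N_2^+)\cdot\operatorname{Dist}(S_H)\cdot\iota_-(\operatorname{Dist}N_1^-).$$

At $q=1$ the forms $\mathfrak U_a^\pm$ become $\operatorname{Dist}N_a^\pm$, and $\jmath_\pm$ becomes $\iota_\pm$. By Lemma 4.4(b), $\mathfrak T$ maps onto $\operatorname{Dist}(S_H)$. So by (4.2), the injection (5.1) has image $\operatorname{Dist}(H_{\mathbb Z})$.

This injection is induced by the Hopf pairing $\pi$. Hence it respects the Hopf structures, and the cobracket is the transpose of the bracket of $\mathfrak F[H]/(q-1)$. That bracket was identified in Theorem 5.2. $\square$

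**5.4 The case $q\to\varepsilon$: quantum Frobenius morphisms.** Let $\varepsilon\in\mathbb C$ be any root of 1. A subscript $\varepsilon$ denotes base change to $\mathbb C$ at $q=\varepsilon$. Let $\ell_\gamma$ be the order of $\varepsilon^{2d_\gamma}$, and put $\Pi^\diamond=\{\ell_\alpha\alpha\mid\alpha\in\Pi\}$.

Let $X^\diamond\subseteq X$ be a sublattice of finite index which contains $\Pi^\diamond$ and on which each $\alpha^\vee$ is divisible by $\ell_\alpha$. Lusztig's lattice $X^*$ is the largest choice. Then $(X^\diamond,\Pi^\diamond)$ is a root datum. With the same form, the same $T$, and $\Gamma^\diamond=\{\ell_\alpha\alpha\mid\alpha\in\Gamma\}$, it defines a Manin triple $(D^\diamond,G^\diamond,H^\diamond)$ satisfying §1.3.

We use Lusztig's Frobenius morphism ([Lu1], 35.1.9–35.1.10). In finite type the restrictions of [Lu1], 35.1.2, on small orders are unnecessary, as Kaneda verified; see [McG], §3, and [Ne2]. In dual form it is a Hopf algebra morphism $\operatorname{Fr}^*:\mathcal O^\diamond_\varepsilon\to\mathcal O_\varepsilon$. Its transpose $\operatorname{Fr}$ restricts functions on $X$ to $X^\diamond$. It sends $E_\alpha^{(n)}$ and $F_\alpha^{(n)}$ to $E_{\ell_\alpha\alpha}^{(n/\ell_\alpha)}$ and $F_{\ell_\alpha\alpha}^{(n/\ell_\alpha)}$ if $\ell_\alpha\mid n$, and to zero otherwise.

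For the new triple all the parameters $q_\gamma$ specialize to $\pm1$. So at $\varepsilon$ its twist and $R$-matrix are the bicharacters $\varepsilon^P$ and $\varepsilon^B$. Thus $\mathfrak F_\varepsilon[G^\diamond]$ is *quasi-classical*: it is spanned by elements that commute up to powers of $\varepsilon$.

Through (5.1) we identify $\mathcal F_\varepsilon[G]$ with the span of the image of $\mathfrak H$ in $\mathcal O_\varepsilon^*$. Let $\Lambda$ be the finite group of characters $\varepsilon^{(\mu,\cdot)}$ of $X^\diamond$, with $\mu\in B^*X$.

**Theorem 5.5.** *Let $\varepsilon$ be any root of 1.*

*(a) $\operatorname{Fr}^*$ induces injective Hopf algebra morphisms*
$$\mathfrak F_\varepsilon[G^\diamond]\hookrightarrow\mathfrak F_\varepsilon[G],\qquad\mathfrak F_\varepsilon[H^\diamond]\hookrightarrow\mathfrak F_\varepsilon[H].$$

*(b) The adjoint of the second one under $\pi$ is a Hopf algebra morphism from $\mathcal F_\varepsilon[G]$ to the Hopf dual of $\mathfrak F_\varepsilon[H^\diamond]$. It is given by*
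$$\jmath_+(x)\,t\,\jmath_-(y)\longmapsto\jmath_+(\operatorname{Fr}x)\;t|_{X^\diamond}\;\jmath_-(\operatorname{Fr}y),$$
*and its image is $\mathcal F_\varepsilon[G^\diamond]\cdot\mathbb C[\Lambda]$.*

*Proof.* First, $\operatorname{Fr}$ kills each rescaled root vector. If $\ell_\gamma=1$, the factor $q_\gamma-q_\gamma^{-1}$ vanishes. If $\ell_\gamma>1$, then $\gamma$ does not belong to the Weyl-invariant lattice $\mathbb Z\Pi^\diamond$, as one sees by conjugating $\gamma$ to a simple root. So $E_\gamma$ and $F_\gamma$ map to zero for reasons of weight.

Second, $\operatorname{Fr}$ commutes with $\iota_\pm$, and hence with $\jmath_\pm$. This follows from $\ell_{T\alpha}=\ell_\alpha$ for $\alpha\in\Gamma$ and the formula
$$\iota_+(E_\alpha^{(n)})=\sum_{s+t=n}q_\alpha^{st}\,E_\alpha^{(s)}\,T_+(E_\alpha^{(t)})\,K_{T\alpha}^{\,s},\tag{5.3}$$
together with its analogue for $F_\alpha^{(n)}$. By (2.1) and Proposition 2.6, we conclude that
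$$(\operatorname{Fr}\otimes1)J=\varepsilon^P,\qquad(\operatorname{Fr}\otimes1)\mathbf R=\varepsilon^B.\tag{5.4}$$
In particular $(\operatorname{Fr}\otimes\operatorname{Fr})J=J^\diamond$. So $\operatorname{Fr}^*$ is also a morphism of the twisted Hopf algebras.

By Proposition 3.5(a) and (3.3), the kernel of $\mathcal O_\varepsilon\to\mathfrak F_\varepsilon[G]$ is the annihilator of the elements $\iota_-(y)1_\zeta\iota_+(x)$. The map $\operatorname{Fr}$ sends their span onto the corresponding span for $G^\diamond$. So the inverse image of this kernel under $\operatorname{Fr}^*$ is exactly the kernel of $\mathcal O^\diamond_\varepsilon\to\mathfrak F_\varepsilon[G^\diamond]$. This proves (a) for $G$, and the case of $H$ is symmetric.

The adjoint map is a Hopf morphism because $\pi$ is a Hopf pairing. It is the restriction of $\operatorname{Fr}$, which gives the formula in (b). By Lemma 4.4(c), applied to both triples, the restriction of $\mathfrak T$ spans $\mathfrak T^\diamond\cdot\mathbb C[\Lambda]$ at $q=\varepsilon$. The description of the image now follows from (4.2). $\square$

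**Theorem 5.6.** *Suppose that the order $\ell$ of $\varepsilon$ is odd and prime to all $d_\alpha$. Then Theorem 5.5, with $X^\diamond=\ell X$, gives Hopf algebra morphisms*
$$\mathbb C[G]\hookrightarrow\mathfrak F_\varepsilon[G],\qquad\mathcal F_\varepsilon[G]\twoheadrightarrow U(\mathfrak h).$$
*The image of the first is central, and $\mathfrak F_\varepsilon[G]$ is a finitely generated projective module of rank $\ell^{\dim G}$ over it. The same holds with $G$ and $H$ exchanged.*

*Proof.* Here $\ell_\alpha=\ell$ for all $\alpha$. Division by $\ell$ identifies the new datum with the original one, with the form multiplied by $\ell^2$. So its specialization at $\varepsilon$ is the classical one, and $\Lambda$ is trivial. Theorems 5.2, 5.3 and 5.5 give the two morphisms. Both bicharacters in (5.4) are now trivial. The identity $\mathbf R\Delta^J=\Delta^{J,op}\mathbf R$ then shows that $Z=\mathbb C[G]$ is central in $F=\mathfrak F_\varepsilon[G]$.

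We next describe $F$ as a $Z$-module over the big cell. By (5.4), $(zf)(u)=(z\otimes f)(\delta u)$, where $\delta=(\operatorname{Fr}\otimes1)\Delta$. We have
$$\delta(K_\mu)=1\otimes K_\mu,\qquad\delta(E_\alpha^{(n)})=\sum_s\frac{e_\alpha^s}{s!}\otimes E_\alpha^{(n-\ell s)},\qquad\delta(1_\zeta)=\sum_{\ell\zeta'+\zeta''=\zeta}1_{\zeta'}\otimes1_{\zeta''},$$
and similarly for $F_\alpha^{(n)}$. With (5.3) this gives $\delta\iota_\pm=(\iota_\pm\otimes\iota_\pm)\delta$. So the action of $Z$ on $F$ is the restriction of the factorwise action on $\mathcal C_\varepsilon$ of
$$Z[\psi_1^{-1}]=\mathbb C[N_2^-]\otimes\mathbb C[\ell X_G]\otimes\mathbb C[N_1^+],$$
where $\psi_1\in Z$ is the classical limit of $\psi$.

This action is free of rank $\ell^{\dim G}$. For the middle factor this is clear. For the outer factors it is the standard fact that $(\mathfrak U_a^\pm)^\vee_\varepsilon\cong\mathcal U^\mp_{a,\varepsilon}$ is free of rank $\ell^{\dim N_a^\pm}$ over $\mathbb C[N_a^\pm]$, the subalgebra generated by the $\ell$-th powers of the root vectors ([DL], [DP]).

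The element $\psi_1$ acts as the shift by $e^{\ell\bar\lambda_0}$. By (4.1), this corresponds to multiplication by $\Psi^\ell$ in $\mathcal H_\varepsilon$. So Theorem 4.2 gives $F[\psi_1^{-1}]=\mathcal C_\varepsilon$. In particular the fibre $\bar F$ of $F$ at the unit of $G$ has dimension $\ell^{\dim G}$.

Finally we pass from the cell to the whole group. The map $a\otimes b\mapsto ab_{(1)}\otimes\bar b_{(2)}$ is an isomorphism of left $F$-modules
$$F\otimes_ZF\cong F\otimes\bar F,$$
with inverse $a\otimes\bar b\mapsto aS(b_{(1)})\otimes b_{(2)}$. A complex Hopf algebra is faithfully flat over any commutative Hopf subalgebra ([AG], Proposition 3.12). Since $F\otimes_ZF$ is finitely generated over $F$, it follows that $F$ is finitely generated over $Z$. Being flat, it is projective. As $G$ is connected, its rank is $\dim\bar F$. $\square$

## Appendix: the Cremmer–Gervais case

Let $G=SL(n)$ with $n\ge3$, and $D=G\times G$. Let $\epsilon_1,\dots,\epsilon_n$ be the weights of the vector representation, and let $w$ be the cyclic shift $\epsilon_i\mapsto\epsilon_{i+1}$. Take
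$$T(v_1,v_2)=(wv_2,v_1),\qquad\Gamma=\Pi_1\sqcup\{\alpha_1,\dots,\alpha_{n-2}\}.$$
This datum gives the Cremmer–Gervais bracket on $G$. The Lie algebra $\mathfrak h$ has Levi factor $\mathfrak{sl}_{n-1}$, so $H$ is not solvable.

For the usual form, $(1-w)^{-1}=-\frac1n\sum_{j=0}^{n-1}jw^j$. Hence
$$\big(\epsilon_{i+j},(1-w)^{-1}\epsilon_i\big)=\frac{n-1-2j}{2n}\qquad(0\le j<n).$$
So the normalization of §1.3 holds with $d_\alpha=2n$, and Theorem 5.6 applies whenever $\ell$ is prime to $2n$.

Here $\mathbf U(\mathfrak g)$ is the Drinfel'd–Jimbo algebra of $\mathfrak{sl}_n$, embedded in $U$ by its coproduct. It contains the Hopf algebra $\mathcal F[H]$ as a subalgebra, and $\mathcal F[H]$ deforms Kostant's $\mathbb Z$-form of $U(\mathfrak{sl}_n)$ with the Cremmer–Gervais cobracket. On the other side, $\mathbf U(\mathfrak h)$ has two families of generators $\mathbf E_i,\mathbf F_j$ of type $A_{n-1}$, and $\mathbf E_i$ commutes with $\mathbf F_j$ unless $j=i+1$. Theorem 4.2 identifies a localization of the quantum function algebra of $G$ with a subalgebra of De Concini–Procesi type in $\mathbf U(\mathfrak h)$. For the standard bracket all the $\mathbf E_i$ commute with all the $\mathbf F_j$, as in [Ga1], §6.1.
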